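# Predictive Quantile Regression with Many Local Unit Roots: A Gaussian Limit Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the limit distribution of predictive quantile regression when the number $p$ of local unit root predictors diverges, a problem left open by Fan, Lee and Shin (2023). The result also covers least squares. Unlike the limit for fixed $p$, the new limit is Gaussian and free of the local-to-unity parameters. The estimator has standard deviation of order $\sqrt p/n$ and an explicit bias of order $p/n$. Conventional $t$-ratios drift at rate $\sqrt p$, and the Wald statistic is inflated by an explicit factor of up to two. We allow serially correlated non-Gaussian innovations and additional stationary and cointegrated predictors, with total dimension up to $n^{1/4-\epsilon}$. For Gaussian least squares, $p=o(n)$ suffices. The theory yields a jackknife test that needs no estimate of any nuisance parameter, a feasible test that attains the Gaussian power envelope for known persistence, and the limit law of the adaptive lasso.

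## 1 Introduction

Predictive quantile regression (QR) asks whether today's state variables move a given quantile of tomorrow's outcome. In finance and macroeconomics the candidate predictors are numerous, and many are highly persistent. When their number is fixed, the estimator converges at rate $n$ to a functional of Ornstein–Uhlenbeck processes. That functional depends on local-to-unity parameters that cannot be estimated consistently. Much of the literature on predictability tests is a response to this difficulty.

Fan, Lee and Shin (2023, hereafter FLS) let the number of predictors grow and study the adaptive lasso for QR (ALQR). For their limit distribution they hold the number of non-cointegrated local unit root predictors fixed, and they pose the diverging case as an open question. To our knowledge the answer is unknown even for least squares (LS).

This paper answers the question. Let $p$ be the number of stochastic trends among the predictors and $\Omega$ the long-run variance of their innovations. Let $c$ be the long-run covariance of those innovations with the standardized regression score, and put $R^2=c'\Omega^{-1}c$. We show that every linear contrast of the trend coefficients behaves as if

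$$
\hat\beta-\beta\sim N\left(-\frac{2p}{n}\,\sigma\,\Omega^{-1}c,\ \ \frac{4p\sigma^2}{n^2}\Big[(1+R^2)\Omega^{-1}+\tfrac12\Omega^{-1}cc'\Omega^{-1}\Big]\right),
$$

where $\sigma$ is the usual QR or LS scale. The local-to-unity parameters have disappeared. The intuition is that $p$ trends absorb the lowest frequencies of the data, so each coefficient is identified from frequencies of order $p/n$. At those frequencies a local unit root looks like an exact one, and there are enough of them for a central limit theorem.

The paper makes two contributions. First, it establishes this limit, together with those of the $t$ and Wald statistics. Standard tests can reject a true null with probability approaching one, even if $p$ grows arbitrarily slowly. Second, it shows that the classical obstacle to inference vanishes in this regime. A subsample jackknife gives valid tests, and in the Gaussian model ignorance of the local-to-unity parameters costs no power.

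Section 2 defines the model and the estimators. Section 3 states the limit theory, first in a simple Gaussian model and then under mixed roots. Section 4 treats inference and ALQR, and Section 5 concludes. The appendix contains all proofs.

**Related Literature.** For fixed $p$, Stambaugh (1999) describes the LS bias, and Xiao (2009) and Lee (2016) give the QR limit theory. Campbell and Yogo (2006), Jansson and Moreira (2006) and Elliott, Müller and Watson (2015) construct tests in the presence of the local-to-unity parameter. Abadir, Hadri and Tzavalis (1999) found that the LS bias in a purely nonstationary VAR is roughly proportional to its dimension. Theorem 3.1 identifies the constant for large $p$ and the fluctuations around it.

With growing dimension, Smeekes and Wijler (2021), Mei and Shi (2024) and Chen, Liao, Mei and Shi (2026) obtain error bounds and selection results for persistent predictors. Gao, Lee, Mei and Shi (2026) obtain a normal limit for a debiased lasso by using a less persistent instrument. Mikusheva and Sølvsten (2023) derive the LS bias with many regressors when feedback lasts finitely many periods, whereas feedback here is permanent. Onatski and Wang (2018) and Bykhovskaya and Gorin (2022) apply random matrix theory to cointegration tests.

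Our proofs use several known tools:

- the trigonometric diagonalization of a random walk, used for eigenvalue bounds by Mei and Shi (2024);
- linearized resolvents (Knowles and Yin, 2017) and Gaussian integration by parts (Pastur and Shcherbina, 2011);
- Lindeberg's replacement method (Chatterjee, 2006) and the decomposition of Phillips and Solo (1992);
- a QR linearization in the spirit of He and Shao (2000).

Our jackknife combines that of Phillips and Yu (2005) with the subsample studentization of Ibragimov and Müller (2010).

**Notation.** The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $s_i(\cdot)$ is the $i$th largest singular value. The constants $K$ and $K_r$ do not depend on $n$, and $\lesssim$ denotes an inequality up to such a constant. We write $A_n\prec B_n$ if $\Pr(|A_n|>n^\epsilon B_n)\to0$ for every $\epsilon>0$. The symbol $\mathcal Z$ denotes a standard normal variable and $\Rightarrow$ denotes convergence in distribution.

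## 2 Model and Estimators

### 2.1 QR Model with Mixed Roots

For $t=1,\dots,n$, let

$$
y_t=\mu+z_{t-1}'\beta^z+x_{t-1}'\beta+u_t,\qquad x_t=\Big(I+\frac Cn\Big)x_{t-1}+v_t,\qquad v_t=\sum_{j\ge0}\Theta_j\varepsilon_{t-j}. \tag{2.1}
$$

All series are adapted to a filtration $\mathcal F_t$, and all parameters may depend on $n$. The vector $z_t$ collects the $I(0)$ predictors, and $x_t\in\mathbb R^p$ collects the trends. The matrix $C$ need not be diagonal. The total number of regressors is $N$.

In the QR model, $\Pr(u_t<0\mid\mathcal F_{t-1})=\tau$ for a fixed $\tau\in(0,1)$. The score is $\psi_t=\tau-\mathbf 1(u_t<0)$, and $f_t$ is the conditional density of $u_t$ at zero. In the LS model, $\psi_t=u_t$ and $f_t=1$. In both cases we put $\sigma_\psi^2=E\psi_t^2$, $e_t=\psi_t/\sigma_\psi$ and $\sigma=\sigma_\psi/\bar f$, where $\bar f$ is the long-run mean of $f_t$.

Cointegration is covered by letting the researcher observe $x_t^o=H(z_t',x_t')'$ for an unknown matrix $H$ with $\|H\|+\|H^{-1}\|\le K$. QR and LS are equivariant, so we may work in the coordinates of (2.1). In the triangular system of FLS, $z_t$ includes the cointegrating residuals, and $x_t$ stacks the trends of the cointegrated block and the non-cointegrated predictors. The coefficients of the latter are entries of $\beta$.

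Let $\Theta=\sum_j\Theta_j$. For a nonrandom contrast $a=a_n\ne0$, define

$$
\Omega=\Theta\Theta',\quad c=\Theta E[\varepsilon_te_t],\quad R^2=c'\Omega^{-1}c,\quad \omega_a^2=a'\Omega^{-1}a,\quad \delta_a=\frac{a'\Omega^{-1}c}{\omega_a}.
$$

Then $|\delta_a|\le R\le1$. Here $R$ measures the total feedback from the score to the trends, and $\delta_a$ is the part directed at the contrast.

### 2.2 Estimators

Let $\hat\beta$ be the trend block of any QR solution, or of the LS estimator. Let $\hat G$ be the trend block of the inverse Gram matrix of all regressors. The conventional statistics, evaluated at the true value, are

$$
t_a=\frac{a'(\hat\beta-\beta)}{\sigma(a'\hat Ga)^{1/2}},\qquad W=\frac{(\hat\beta-\beta)'\hat G^{-1}(\hat\beta-\beta)}{\sigma^2}.
$$

Their limits below are unchanged if $\sigma$ is replaced by any $\hat\sigma=\sigma(1+o_p(p^{-1/2}))$.

Let $b$ be the coefficient vector of $x^o_{t-1}$ and $\tilde b$ its QR estimate. ALQR adds the penalty $\lambda_n\sum_j|b_j|/|\tilde b_j|^\gamma$ to the QR objective. Finally, a *window* is a set of consecutive dates whose length is at least a fixed fraction of $n$. Estimators on a window include their own intercept.

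## 3 Asymptotic Distributions

### 3.1 Gaussian Least Squares

We begin with the simplest model in which the new limit appears.

**Assumption 3.1 (Assumption G).** The estimator is LS, there is no $z_t$, and $x_0=0$. The vectors $(u_t,v_t')'$ are i.i.d. centered normal, and $\|C\|+\|\Omega\|+\|\Omega^{-1}\|\le K$.

**Theorem 3.1 (Limit Theory under Gaussian Innovations).** *Let Assumption G hold, $p\to\infty$ and $p/n\to0$. Put $\tilde p=p(n-p)/(n+p)$. Then*

$$
\text{(i)}\quad\frac{n}{2\sigma\omega_a\sqrt p}\cdot\frac{a'(\hat\beta-\beta)+\frac{2p}{n+p}\sigma a'\Omega^{-1}c}{(1+R^2+\delta_a^2/2)^{1/2}}\Rightarrow\mathcal Z,\qquad
\text{(ii)}\quad\frac{t_a+\sqrt{\tilde p}\,\delta_a}{(1+R^2-\delta_a^2)^{1/2}}\Rightarrow\mathcal Z,
$$

$$
\text{(iii)}\quad\frac{W-p-\tilde pR^2}{\{2p(1+2R^2-R^4)\}^{1/2}}\Rightarrow\mathcal Z,\qquad
\text{(iv)}\quad\frac{n^2a'\hat Ga}{4p\,\omega_a^2}\to_p1 .
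$$

Existing tables offer a check. When $C=0$ and $R=\delta_a=1$, the fixed-$p$ limit of $t_a$ is the upper-bound distribution in Table CII(iii) of Pesaran, Shin and Smith (2001). For $p=11$ its 5% point is $-5.03$, and (ii) gives $-\sqrt{11}-1.645=-4.96$.

### 3.2 Mixed-Root Predictors

We now return to the general model.

**Assumption 3.2 (Assumption $\varepsilon$).**
(i) $(\varepsilon_t',e_t)'$ is a martingale difference sequence with a constant conditional covariance matrix, and $E[\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1}]=I$.
(ii) For every $r$ and every unit vector $\lambda$, $E[|(\varepsilon_t',e_t)\lambda|^r\mid\mathcal F_{t-1}]\le K_r$.
(iii) $\|C\|+\sum_j(1+j)\|\Theta_j\|+\|\Omega^{-1}\|\le K$, and $E\|x_0\|^r\le K_rp^{r/2}$ for every $r$.

**Assumption 3.3 (Assumption $f$).** In the QR model, the conditional density of $u_t$ given $\mathcal F_{t-1}$ is bounded by $K$ and is $K$-Lipschitz, and $f_t\ge1/K$.

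**Assumption 3.4 (Assumption $z$).**
(i) $\max_{t,j}|z_{tj}|\prec1$.
(ii) On each window, the sample covariance matrix of $z_{t-1}$ has smallest eigenvalue at least $1/K$ with probability approaching one.
(iii) There are constants $\bar w_j$ such that the coordinates $w_{tj}$ of $(f_t,z_{t-1}',f_tz_{t-1}')$ satisfy

$$
\max_j\max_{s<t}\ (t-s)^{-1/2}\Big|\sum_{i=s+1}^t(w_{ij}-\bar w_j)\Big|\prec1 .
$$

The constant associated with $f_t$ is $\bar f$.

**Assumption 3.5 (Assumption $p$).** $p\to\infty$ and $N\le n^\zeta$ for some $\zeta<1/4$.

Assumption $\varepsilon$ does not require the coordinates of $\varepsilon_t$ to be independent. For QR it imposes no moment condition on $u_t$, whose conditional scale may vary over time through $f_t$. Assumption $z$ holds for stationary, geometrically mixing series with uniformly bounded moments of each order and a well-conditioned variance. Assumption $p$ is comparable to the rate condition that FLS use for their stationary block, and it lets $p$ diverge arbitrarily slowly.

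Let $X$ be the demeaned matrix with rows $x_{t-1}'$, and put $G=(X'X)^{-1}$ and $e=(e_t)$.

**Lemma 3.1 (Linear Representation).** *Under Assumptions 3.2–3.5, on every window,*

$$
\|X(\hat\beta-\beta-\sigma GX'e)\|\prec Nn^{-1/4}.
$$

*This remains true if the QR objective includes a weighted $\ell_1$ penalty on $b$ with possibly random weights in $[0,1]$.*

The main result follows.

**Theorem 3.2 (Limit Theory under Mixed Roots).** *Under Assumptions 3.2–3.5, for both QR and LS,*

$$
\text{(i)}\quad\frac{n}{2\sigma\omega_a\sqrt p}\cdot\frac{a'(\hat\beta-\beta)+\frac{2p}{n}\sigma a'\Omega^{-1}c}{(1+R^2+\delta_a^2/2)^{1/2}}\Rightarrow\mathcal Z,\qquad
\text{(ii)}\quad\frac{t_a+\sqrt p\,\delta_a}{(1+R^2-\delta_a^2)^{1/2}}\Rightarrow\mathcal Z,
$$

$$
\text{(iii)}\quad\frac{W-p(1+R^2)}{\{2p(1+2R^2-R^4)\}^{1/2}}\Rightarrow\mathcal Z,\qquad
\text{(iv)}\quad\frac{n^2a'\hat Ga}{4p\,\omega_a^2}\to_p1 .
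$$

*The same statements hold on any window, with $n$ replaced by its length. The statistics in (i) from finitely many disjoint windows are asymptotically independent.*

Since $a$ is arbitrary, (i) also gives the joint law of any fixed number of contrasts. We note three consequences.

First, the size of the two-sided $t$-test tends to one whenever $\sqrt p\,|\delta_a|\to\infty$. Even a contrast with $\delta_a=0$ is affected, because feedback into the other predictors raises the variance of $t_a$ to $1+R^2$.

Second, $W/p$ concentrates at $1+R^2$. The usual test of joint predictability therefore rejects a true null with probability approaching one whenever $\sqrt pR^2\to\infty$.

Third, $p$ counts all trends, including those inside a cointegrated block, while the $I(0)$ predictors play no role. Holding only the number of non-cointegrated predictors fixed does not restore the rate $n$.

## 4 Inference and the ALQR Estimator

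### 4.1 A Jackknife Test

The bias in Theorem 3.2 is inversely proportional to the length of the sample and does not depend on $C$. It can therefore be removed by subsampling. Split the sample into $J$ consecutive windows whose lengths differ by at most one. Let $\bar\beta$ be the average of the $J$ window estimates, and let $s_J^2$ be the sample variance of their $a$-contrasts. Define

$$
\hat\beta^J=\frac{J\hat\beta-\bar\beta}{J-1},\qquad t_a^J=\frac{(J-1)\,a'(\hat\beta^J-\beta)}{s_J}.
$$

**Theorem 4.1 (Feasible Inference).** *Under Assumptions 3.2–3.5, there is an absolute constant $K_0$ such that, for every fixed $J\ge2$,*

$$
\limsup_{n\to\infty}\ \sup_x\big|\Pr(t_a^J\le x)-\Pr(\mathcal Z\le x)\big|\le K_0\sqrt{\log J/J}.
$$

*If $J\to\infty$ slowly enough, then $t_a^J\Rightarrow\mathcal Z$, and $a'\hat\beta^J$ has the same limit law as the estimator corrected by the true bias.*

The test uses no estimate of $C$, $\Omega$, $c$, $\bar f$ or the cointegrating rank.

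### 4.2 Efficiency

With a fixed number of predictors, ignorance of $C$ generally reduces power. With many predictors it does not. Consider Assumption G with $R^2\le1-1/K$, and test $a'\beta=\beta_0$ against

$$
a'\beta=\beta_0+\theta\varsigma_n,\qquad \varsigma_n=2\sigma\omega_a\{p(1-R^2)\}^{1/2}/n,\qquad\theta>0 .
$$

Call a test *invariant* if it is unaffected by adding $\mu_1+x_{t-1}'\beta_1$ to $y_t$, for any $\mu_1$ and any $\beta_1$ with $a'\beta_1=0$. Let $k_\alpha$ be the upper $\alpha$-quantile of $\mathcal Z$.

**Theorem 4.2 (Adaptation to Unknown Persistence).** *In this setting, under Assumption $p$, every invariant level-$\alpha$ test has power at most $\Pr(\mathcal Z>k_\alpha-\theta)+o(1)$, even if it uses the true $(C,\Omega,c,\sigma)$. The ordinary one-sided $t$-test of $a'\beta$ in the LS regression of $y_t$ on $(1,\,x_{t-1},\,x_t-x_{t-1})$ has asymptotic size $\alpha$ and attains this bound.*

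In particular, invariant tests cannot improve on the rate $n/\sqrt p$.

### 4.3 Oracle Distribution of ALQR

**Corollary 4.3 (Limit Theory for ALQR).** *Let Assumptions 3.2–3.5 hold both for the full QR model and for the model that keeps only the predictors with $b_j\ne0$. Put $r_n=\lambda_n^{1/\gamma}$. Suppose that, for some $\kappa>2/\gamma$,*

$$
r_n\ge n^\kappa\sqrt{N/n},\qquad\min_{j:b_j\ne0}|b_j|\ge2r_n .
$$

*Then ALQR selects exactly the active predictors with probability approaching one. It satisfies (i)–(iv) of Theorem 3.2, with $p$, $\Omega$, $c$ and $\hat G$ taken from the active model.*

Selection thus reduces the bias from the order of the number of candidate trends over $n$ to that of the number of active trends over $n$. It does not remove the bias.

## 5 Conclusion

When the number of local unit root predictors diverges, predictive QR and LS have a Gaussian limit with explicit bias and variance, and the local-to-unity parameters drop out. Conventional tests fail, but simple corrections are available.

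Some questions remain open. Outside Gaussian LS we do not know whether the exponent $1/4$ is necessary. We do not treat mildly integrated predictors or conditional heteroskedasticity in $\varepsilon_t$. Theorem 4.1 also gives no explicit growth rate for $J$.

# Appendix

Replacing $x_t$ by $\Omega^{-1/2}x_t$ keeps $C$ bounded. We therefore take $\Omega=I$ and $\|a\|=1$, so that $R=\|c\|$ and $\delta:=\delta_a=a'c$. By passing to subsequences we may assume that $R$ and $\delta$ converge.

The *basic model* is

$$
x_t=(I+C/n)x_{t-1}+\varepsilon_t,\qquad x_0=0,
$$

where $\varepsilon_t\in\mathbb R^p$ and $e_t$ satisfy Assumption $\varepsilon$(i)–(ii) with $E[\varepsilon_te_t]=c$. Let $\mathcal E$, $V$ and $U$ have rows $\varepsilon_t'$, $(x_t-x_{t-1})'$ and $(Cx_{t-1})'/n$, and let $L_{ts}=\mathbf 1(s<t)$. Then

$$
V=\mathcal E+U,\qquad\mathcal E=\mathcal TV:=V-LVC'/n .
$$

Since $\|(I+C/n)^t\|\le e^K$ for $t\le n$, both $\mathcal T$ and $\mathcal T^{-1}$ are bounded operators in the Frobenius norm.

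On a window, we restrict these matrices to its dates and use its length for $n$ in the definitions below. This changes bounds only by constants. With $M_1=I-\mathbf 1\mathbf 1'/n$, we have $X=M_1LV$ on every window.

## A Proofs for Section 3.1

**Matrix identities.** For $1\le k<n$, define

$$
\Phi_{tk}=\sqrt{\tfrac2n}\cos\tfrac{\pi k(t-1/2)}n,\qquad\Psi_{tk}=-\sqrt{\tfrac2n}\sin\tfrac{\pi kt}n,\qquad\ell_k=\big(2\sin\tfrac{\pi k}{2n}\big)^{-2}.
$$

Both $\Phi$ and $\Psi$ have orthonormal columns, $\Phi\Phi'=M_1$, and $\Phi'L=\operatorname{diag}(\ell_k^{1/2})\Psi'$. Put

$$
\eta=\frac{4p^2}{n^2-p^2},\qquad d_k^2=\frac{\eta\ell_k}{1+\eta\ell_k},\qquad\bar d_k^2=1-d_k^2,\qquad D=\operatorname{diag}(d_k),\qquad\bar D=\operatorname{diag}(\bar d_k).
$$

Then $d_k\asymp\min(1,p/k)$ and $\bar d_k\asymp\min(1,k/p)$. Comparing monotone sums with integrals gives, uniformly in $x>0$,

$$
\sum_k\frac{x\ell_k}{1+x\ell_k}=n\sqrt{\frac x{x+4}}+O(1),\qquad\sum_kd_k^2=p+O(1),\qquad\sum_kd_k^4=\frac p2+o(p). \tag{A.1}
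$$

Define

$$
Y=\frac{D\Psi'V}{\sqrt p},\qquad\mathcal A=\begin{pmatrix}\bar D^2&Y\\Y'&0\end{pmatrix},\qquad\mathcal G=\mathcal A^{-1}.
$$

Let $P=XGX'$, $M=M_1-P$ and $B=L'ML$. Since $\bar D^{-1}Y=\sqrt{\eta/p}\,\Phi'X$, block inversion gives

$$
\mathcal G_{22}=-\tfrac p\eta G,\qquad\Phi'M\Phi=\bar D\mathcal G_{11}\bar D,\qquad\eta B=\Psi D\mathcal G_{11}D\Psi',\qquad\mathcal G_{21}\bar D\Phi'=\sqrt{\tfrac p\eta}\,GX'. \tag{A.2}
$$

These identities also hold for any subset of the columns of $V$, with $\eta$ and the factor $\sqrt p$ unchanged. Because $L+L'=\mathbf 1\mathbf 1'-I$ and $M\mathbf 1=0$,

$$
MLM+ML'M=-M. \tag{A.3}
$$

We study the statistics

$$
T_1=\sqrt{\tfrac p\eta}\,a'GX'e+\sqrt{\tilde p}\,\delta,\qquad T_2=\sqrt p\,\big(\tfrac p\eta a'Ga-1\big),\qquad T_3=\frac{e'Pe-p-\tilde pR^2}{\sqrt p}.
$$

In the rest of Appendix A, the basic model has i.i.d. Gaussian $(\varepsilon_t,e_t)$, with $p\to\infty$ and $p/n\to0$.

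**Lemma A.1.** *Let $\mathcal G$ be built from $p'\in\{p-2,p\}$ columns of $V$ or of $\mathcal E$. Then $E\|\mathcal G\|^r=O(1)$ for every fixed $r$.*

*Proof.* Let $Y_{lo}$ consist of the first $\lfloor p'/2\rfloor$ rows of $Y$, and put

$$
A=1+\|Y\|+1/s_{\min}(Y)+1/s_{\min}(Y_{lo}').
$$

Suppose $\bar D^2\xi+Y\theta=b_1$ and $Y'\xi=b_2$, with $\|b_1\|,\|b_2\|\le1$. The first equation gives $\|\theta\|\le A(1+\|\xi\|)$. Hence

$$
\|\bar D\xi\|^2=\xi'b_1-\theta'b_2\lesssim A(1+\|\xi\|).
$$

Split $\xi$ into $\xi_{lo}$ and $\xi_{hi}$ conformably with $Y_{lo}$. As $\bar d_k\gtrsim1$ on the high rows, $\|\xi_{hi}\|^2\lesssim A(1+\|\xi\|)$. The second equation gives $\|\xi_{lo}\|\le A(1+A\|\xi_{hi}\|)$. Thus $\|\xi\|\lesssim A^5$ and $\|\mathcal G\|\lesssim A^6$.

The entries of $g=\Psi'V$ are jointly centered Gaussian, with covariance matrix between two fixed positive multiples of the identity. By Jensen's inequality, the moments of $\|Dg\|$ are bounded by a multiple of those for i.i.d. entries. The latter are of order $\|D\|_F+\sqrt p\lesssim\sqrt p$. So $\|Y\|$ has bounded moments.

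Now let $\Gamma$ be a $2k\times k$ submatrix of $g$ or $g'$, and let $0<x<1$. For a fixed unit vector $\theta$, the density of $\Gamma\theta$ gives $\Pr(\|\Gamma\theta\|\le2x\sqrt k)\le(K'x)^{2k}$. A net of mesh $x^{3/2}$ on the sphere therefore yields

$$
\Pr(s_{\min}(\Gamma)\le x\sqrt k)\le(K''\sqrt x)^k+\Pr(\|\Gamma\|>\sqrt{k/x}).
$$

The last probability is $O(x^r)$ for every $r$. Apply this bound to the first $2p'$ rows of $g$ and to the transpose of its first $\lfloor p'/2\rfloor$ rows. Since $d_k\gtrsim1$ on these rows, $A$ has bounded moments. ∎

**Lemma A.2.** *Let $M$ and $B$ be built from $p-2$ columns of $V$. Then $\eta\|B\|=O_p(1)$ and*

$$
\eta\operatorname{tr}B=p+O_p(\log p),\qquad\eta^2\operatorname{tr}B^2=p+o_p(p),\qquad\eta\|MLM\|_F^2=p/2+o_p(p).
$$

*Proof.* The norm bound follows from (A.2) and Lemma A.1. The matrix $S=\Phi'(L+I/2)\Phi$ is skew-symmetric. Put $\hat S=\sqrt\eta\,\bar DS\bar D$, so that $\|\hat S\|\le1+\sqrt\eta/2$. By (A.2) and (A.3), the three quantities of interest equal

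$$
\operatorname{tr}(D^2\mathcal G_{11}),\qquad\operatorname{tr}(D^2\mathcal G_{11}D^2\mathcal G_{11}),\qquad\operatorname{tr}(\mathcal G_{11}\hat S\mathcal G_{11}\hat S')+\tfrac\eta4\operatorname{tr}M, \tag{A.4}
$$

and $\eta\operatorname{tr}M=o(p)$.

*Step 1: removing $C$.* The partial sums of column $k$ of $\Psi$ are $O(\sqrt n/k)$. By summation by parts, row $k$ of $\Psi'U$ has expected norm $O(\sqrt p/k)$. Replacing $V$ by $\mathcal E$ therefore changes $Y$ by a matrix with expected nuclear norm $O(\sum_kd_k/k)=O(\log p)$. By the resolvent identity and Lemma A.1, each trace in (A.4) changes by $O_p(\log p)$. We may thus assume that $g=\Psi'V$ has i.i.d. standard normal entries.

*Step 2: the norm of $\hat S$.* Trigonometric summation gives $S_{kl}=0$ when $k+l$ is even, and otherwise

$$
S_{kl}=\frac4n\cdot\frac{\cos\frac{\pi k}{2n}\cos\frac{\pi l}{2n}}{\ell_l^{-1}-\ell_k^{-1}}.
$$

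It also gives $\sum_lS_{kl}^2=(\ell_k-\frac14)(1-8\ell_kn^{-2}\mathbf 1(k\text{ odd}))$. We have

$$
\|\hat S\|_F^2=\eta\sum_k\bar d_k^4\sum_lS_{kl}^2-\frac\eta2\sum_{k,l}S_{kl}^2(d_k^2-d_l^2)^2 .
$$

Since $d_k^2-d_l^2=d_k^2d_l^2(\ell_l^{-1}-\ell_k^{-1})/\eta$, the second term is $O(p^2/(\eta n^2))=O(1)$. Since $\eta\ell_k\bar d_k^2=d_k^2$, the first is $\sum_k\bar d_k^2d_k^2+o(p)$. By (A.1), $\|\hat S\|_F^2=p/2+o(p)$.

*Step 3: concentration.* Put $\mathcal Q=\mathcal G\operatorname{diag}(D^2,0)\mathcal G$, $s=-\operatorname{tr}\mathcal G_{22}/p$ and $\kappa=\operatorname{tr}\mathcal Q_{22}/p$. Perturbing $g$ by $\dot g$ changes $\mathcal G$, to first order, by at most $2\|\mathcal G\|^2\|\dot g\|_F/\sqrt p$ in Frobenius norm. The Gaussian Poincaré inequality $\operatorname{Var}F\le E\|\nabla F\|^2$ and Lemma A.1 give the following variance bounds:

- $O(1)$ for the traces in (A.4);
- $O(1/p)$ for each entry of $\mathcal G$;
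- $O(p^{-2})$ for $s$ and $\kappa$.

The singular set of $\mathcal A$ has codimension at least two, so this inequality and integration by parts are both valid. It remains to compute the means.

*Step 4: first trace.* Let $k$ index the first block and $j$ the second. From $\mathcal A\mathcal G=I$,

$$
\bar d_k^2\mathcal G_{kk}+\sum_jY_{kj}\mathcal G_{jk}=1 .
$$

Use $E[Y_{kj}F]=(d_k^2/p)E[\partial F/\partial Y_{kj}]$ and $\partial\mathcal G_{jk}/\partial Y_{kj}=-\mathcal G_{jk}^2-\mathcal G_{jj}\mathcal G_{kk}$. With $\bar s=Es$, this gives

$$
(\bar d_k^2+\bar sd_k^2)E\mathcal G_{kk}=1+O(d_k^2/p). \tag{A.5}
$$

Also $\sum_k(1-\bar d_k^2\mathcal G_{kk})=\operatorname{tr}(Y'\mathcal G_{12})=p-2$. Summing (A.5) shows that $\bar s\sum_kd_k^2E\mathcal G_{kk}=p+O(1)$, so $\bar s\asymp1$. Substituting (A.5) again,

$$
\sum_k\frac{\bar s\eta\ell_k}{1+\bar s\eta\ell_k}=p+O(1).
$$

By (A.1), $\bar s=1+O(1/p)$. Hence $E\mathcal G_{kk}=1+O(1/p)$ uniformly in $k$, and the first trace has mean $p+O(1)$.

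*Step 5: second trace.* From $\mathcal A\mathcal Q=\operatorname{diag}(D^2,0)\mathcal G$,

$$
\bar d_k^2\mathcal Q_{kk}+\sum_jY_{kj}\mathcal Q_{jk}=d_k^2\mathcal G_{kk}.
$$

Here $\partial\mathcal Q_{jk}/\partial Y_{kj}=-\mathcal G_{jj}\mathcal Q_{kk}-\mathcal Q_{jj}\mathcal G_{kk}-2\mathcal G_{jk}\mathcal Q_{jk}$. Integration by parts and Steps 3 and 4 give

$$
E\mathcal Q_{kk}=d_k^2\{1+E\kappa+O(1/p)\}.
$$

As $M$ is a projection, $\mathcal G_{11}\bar D^2\mathcal G_{11}=\mathcal G_{11}$, so $\sum_k\bar d_k^2\mathcal Q_{kk}=\operatorname{tr}(D^2\mathcal G_{11})$. Taking means yields $1+E\kappa\to2$. The second trace is $\sum_kd_k^2\mathcal Q_{kk}$, so its mean is $2\sum_kd_k^4+o(p)=p+o(p)$.

*Step 6: third trace.* Changing the signs of rows of $g$ preserves its law and conjugates $\mathcal G_{11}$ by a sign matrix. Hence $E\mathcal G_{kl}=0$ for $k\ne l$, and only terms with paired indices survive in

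$$
E\operatorname{tr}(\mathcal G_{11}\hat S\mathcal G_{11}\hat S')=\sum_{k\ne l}\hat S_{kl}^2\,E(\mathcal G_{kk}\mathcal G_{ll}-\mathcal G_{kl}^2)=\|\hat S\|_F^2\{1+O(1/p)\}.
$$

Step 2 completes the proof. ∎

**Proposition A.3.** *The pair $(T_1,T_2)$ is asymptotically centered normal, with variances $1+R^2+\delta^2/2$ and $2$ and covariance $-2\delta$. The pairs from disjoint windows are asymptotically independent. Moreover $T_3\Rightarrow N(0,2+4R^2-2R^4)$.*

*Proof.* Rotate coordinates so that $a$ is the first basis vector and $c=(c_1,c_2,0,\dots,0)'$. Then $c_1=\delta$. Let $\upsilon_1,\upsilon_2$ be the first two columns of $V$, and let $\mathcal R$ be the $\sigma$-field generated by the other columns over the full sample.

*Step 1: replacing $e$.* Write $e=\mathcal Ec+(1-R^2)^{1/2}\upsilon_0$, where $\upsilon_0$ is standard normal and independent of $\mathcal E$. Put

$$
e^\dagger=e+Uc=c_1\upsilon_1+c_2\upsilon_2+(1-R^2)^{1/2}\upsilon_0 .
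$$

Replacing $e$ by $e^\dagger$ changes $GX'e$ by $C'c/n$. It changes $e'Pe$ by $2e'XC'c/n+\|XC'c\|^2/n^2=O_p(1)$. Hence each $T_i$ changes by $O_p(p^{-1/2})$, and we may use $e^\dagger$.

*Step 2: conditioning.* The precision matrix of $V$ is $\mathcal T'\mathcal T$, where $\mathcal T=I-n^{-1}L\otimes C$. The rows of $\mathcal T'\mathcal T-I$ belonging to $(\upsilon_1,\upsilon_2)$ form a sum of three Kronecker products. Each has one factor $L/n$, $L'/n$ or $L'L/n^2$ and one bounded $2\times p$ factor. The $i$th singular value of this block of rows is therefore $O(1/i)$.

It follows that, given $\mathcal R$, the vector $\upsilon=(\upsilon_0,\upsilon_1,\upsilon_2)$ equals $\nu+\Gamma^{1/2}\xi$. Here $\xi$ is standard normal and independent of $\mathcal R$, $E\|\nu\|^2=O(1)$, and $s_i(\Gamma-I)\lesssim1/i$.

Let $A$ be symmetric and $\mathcal R$-measurable, with $\|A\|_F=O_p(1)$ and $\|A\|=O_p(p^{-1/2})$. The conditional mean of $\upsilon'A\upsilon-\xi'A\xi$ is at most

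$$
\sum_is_i(A)s_i(\Gamma-I)+\|A\|\|\nu\|^2=O_p\Big(\sum_i\frac{\min(p^{-1/2},i^{-1/2})}i\Big)=o_p(1)
$$

in absolute value, and its conditional variance is $O_p(\|A\|^2)$. In such quadratic forms we may therefore treat $\upsilon$ as standard normal and independent of $\mathcal R$.

*Step 3: quadratic forms.* Build $P$, $M$ and $B$ from columns $3,\dots,p$ of $V$. For $i,j\in\{1,2\}$, put

$$
Q_{ij}=\frac\eta{\sqrt p}\upsilon_i'B\upsilon_j-\sqrt p\,\mathbf 1(i=j),\qquad Z_i=\sqrt{\frac\eta p}\,\upsilon_i'L'Me^\dagger+\sqrt{\tilde p}\,c_i,\qquad Z_0=\frac{e^{\dagger\prime}Pe^\dagger-p}{\sqrt p}.
$$

By Lemma A.2, the matrices of these forms meet the conditions of Step 2. By (A.3), $\operatorname{tr}(L'M)=-(n-p+1)/2$, so all the forms are asymptotically centered. Their spectral norms vanish, so diagonalization and Lyapunov's theorem give joint conditional normality. Disjoint windows involve disjoint coordinates of $\xi$, which gives the independence claim.

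To compute the covariances, use (A.3) and $MP=0$ to obtain

$$
\operatorname{tr}(LMLM)=\tfrac12\operatorname{tr}M-\|MLM\|_F^2,\qquad\operatorname{tr}(BML)=-\tfrac12\operatorname{tr}B,\qquad\operatorname{tr}(PL'M)=0,
$$

$$
\operatorname{tr}(PB)=\operatorname{tr}B-\|MLM\|_F^2-\mathbf 1'B\mathbf 1/n .
$$

Lemma A.2 now shows that $Q_{11}$, $Q_{12}$ and $Z_1$ are asymptotically uncorrelated, with limiting variances $2$, $1$ and

$$
\lim\frac\eta p\{\operatorname{tr}B+c_1^2\operatorname{tr}(LMLM)\}=1-\frac{c_1^2}2 .
$$

Further, $\operatorname{Var}Z_0\to2$ and $\operatorname{Cov}(Z_0,Z_1)=0$, while $\operatorname{Cov}(Z_0,Q_{11})=2c_1^2\eta\operatorname{tr}(PB)/p\to c_1^2$.

*Step 4: partialling out.* Put $w=(Z_1,Z_2)'-\sqrt{\tilde p}\,(c_1,c_2)'$ and $\hat Q=I_2+Q/\sqrt p$. By the Frisch–Waugh theorem, for the regression on all $p$ columns:

- the first two entries of $\sqrt{p/\eta}\,GX'e^\dagger$ equal $\hat Q^{-1}w$;
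- the leading $2\times2$ block of $(p/\eta)G$ equals $\hat Q^{-1}$;
- the explained sum of squares equals $e^{\dagger\prime}Pe^\dagger+w'\hat Q^{-1}w$.

Expanding $\hat Q^{-1}$ and using $\tilde p/p\to1$,

$$
T_1=Z_1+c_1Q_{11}+c_2Q_{12}+o_p(1),\qquad T_2=-Q_{11}+o_p(1).
$$

This gives the first claim. Since $T_3$ does not depend on $a$, we may take $c_1=R$ and $c_2=0$ for the last claim. Then

$$
T_3=Z_0-2RZ_1-R^2Q_{11}+o_p(1),
$$

with limiting variance $2+4R^2(1-R^2/2)+2R^4-2R^4=2+4R^2-2R^4$. ∎

**Proof of Theorem 3.1.** Here $\hat\beta-\beta=\sigma GX'e$ and $\hat G=G$. We have $\sqrt{p/\eta}\sim n/(2\sqrt p)$ and $\sqrt{p/\eta}\cdot2p/(n+p)=\sqrt{\tilde p}$. So (i), (iii) and (iv) follow from Proposition A.3. For (ii),

$$
t_a=(T_1-\sqrt{\tilde p}\,\delta)(1+T_2/\sqrt p)^{-1/2}=-\sqrt{\tilde p}\,\delta+T_1+\delta T_2/2+o_p(1),
$$

and $T_1+\delta T_2/2$ has limiting variance $1+R^2-\delta^2$. ∎

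## B Proofs for Section 3.2

We use two moment bounds in the basic model. Let $\alpha$ and $\alpha^\circ$ be columns of $(\mathcal E,e)$, and let $A$ be nonrandom. Burkholder's inequality gives, for each $r$,

$$
\|\operatorname{tr}(A'V)\|_{L^r}+\|\operatorname{tr}(A'(\mathcal E,e))\|_{L^r}\lesssim\|A\|_F,\qquad\Big\|\alpha'A\alpha^\circ-\sum_tA_{tt}E\alpha_t\alpha^\circ_t\Big\|_{L^r}\lesssim\|A\|_F, \tag{B.1}
$$

where $A$ has conformable dimensions in each term. For the second bound, split the form into its diagonal and its two triangular parts, each of which is a martingale. Since $r$ is arbitrary, polynomially many such bounds hold simultaneously, up to a factor $n^\epsilon$, with probability $1-O(n^{-2})$. In particular, the columns of $U$ have norms $\prec1$ uniformly.

**Lemma B.1.** *Under Assumption $p$, Proposition A.3 holds in the basic model without Gaussianity, and $\|G\|\prec p/n^2$.*

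*Proof.* Put $q=\bar D\Phi'e$ and $h=(D^2q;\,-Y'q)$, where the semicolon stacks vectors. Since $(q;0)=\mathcal A(q;0)+h$, we have $\mathcal G(q;0)=(q;0)+\mathcal Gh$. With (A.2), this gives

$$
\sqrt{p/\eta}\,GX'e=(\mathcal Gh)_2,\qquad\tfrac p\eta G=-\mathcal G_{22},\qquad e'Pe=\|D^2\Phi'e\|^2-h'\mathcal Gh. \tag{B.2}
$$

Fix a small $\epsilon>0$ and put $m=\lceil1/\epsilon\rceil$ and $T_4=n^{-2m\epsilon}\operatorname{tr}\mathcal G^{2m}$. Let $\chi$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Let $\varphi$ be bounded with three bounded derivatives. Let $F$ be $\varphi$ applied to the statistics $(T_1,T_2,T_3)$ of all the windows, multiplied by $\chi(T_4)$ for each window. Set $F=0$ where some $\mathcal A$ is singular.

We replace the rows $(\varepsilon_t',e_t)$ by independent Gaussian rows with the same covariance, from $t=n$ down to $t=1$. Consider step $t$. The earlier rows are original and the later rows are Gaussian. We regard everything as a function of row $t$, written $\xi=(\xi_\varepsilon',\xi_e)'$.

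*Step 1: polynomial terms.* Let $\mathcal K=\Psi D\bar D\Phi'$, so that $Y'q=V'\mathcal Ke/\sqrt p$. Then $\|\mathcal K\|_F\lesssim\sqrt p$, the rows and columns of $\mathcal K$ have norm $O(\sqrt{p/n})$, and its diagonal entries are $O(p\log n/n)$. Let $\iota_t$ be the indicator vector of date $t$, taken as zero if $t$ is outside the window.

At $\xi=0$, (B.1) and $V=\mathcal E+U$ show that the following hold up to a factor $n^{\epsilon/2}$, with probability $1-O(n^{-2})$:

$$
\|D\Phi'e\|\lesssim\sqrt p,\qquad\|V'\mathcal Ke\|\lesssim p,\qquad|\iota_t'\mathcal Ke|\lesssim\sqrt{p/n},\qquad\|V'\mathcal K\iota_t\|\lesssim p/\sqrt n .
$$

For the second bound, the diagonal of $\mathcal K$ contributes a mean vector of norm $O(p\log n)$, and the rest contributes $O(\sqrt p)$ to each coordinate. This event depends only on the other rows, and we work on it.

Inserting $\xi$ adds $\xi_e\iota_t$ to $e$. It adds $\iota_t\xi_\varepsilon'$ to $V$, together with a matrix that is linear in $\xi_\varepsilon$ and has Frobenius norm $O(\|\xi\|/\sqrt n)$. Also $\|D\Psi'\iota_t\|+\|D\Phi'\iota_t\|\lesssim\sqrt{p/n}$. Expanding the bilinear form $V'\mathcal Ke$, we obtain for all complex $\xi$ with $\|\xi\|\le\sqrt n$,

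$$
\|Y(\xi)-Y(0)\|\lesssim\|\xi\|/\sqrt n,\qquad\|h(\xi)\|+\|D^2\Phi'e(\xi)\|\lesssim n^\epsilon\sqrt p. \tag{B.3}
$$

*Step 2: analyticity.* Put $\varrho=n^{1/2-3\epsilon}$. If $F$ vanishes on the real ball $\|\xi\|\le\varrho$, the Taylor bound in Step 3 is trivial. Otherwise, at some point of that ball, every $\mathcal G$ has Schatten $2m$-norm at most $2n^\epsilon$. By (B.3) and a Neumann series, that norm is at most $4n^\epsilon$ on the whole complex ball.

Let $T$ collect $T_1,\dots,T_4$ over the windows, extended to complex $\xi$ through (B.2) without conjugation. Then $T$ is holomorphic on this ball and bounded by $O(n^{3\epsilon}\sqrt p)$. For real $\|\xi\|\le n^\epsilon\sqrt p$, $x\in[0,1]$ and $j\le3$, Cauchy's estimates give

$$
\|\nabla T(0)\|\le n^{O(\epsilon)}\sqrt{p/n},\qquad\Big\|\frac{d^j}{dx^j}T(x\xi)\Big\|\le n^{O(\epsilon)}\sqrt p\,(p/n)^{j/2}.
$$

*Step 3: replacement.* The case $j=2$ bounds the first derivative by $\|\nabla T(0)\xi\|+n^{O(\epsilon)}p^{3/2}/n$. Given the other rows, both the original and the Gaussian row satisfy

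$$
E\|\nabla T(0)\xi\|^3\lesssim\|\nabla T(0)\|^3
$$

by Assumption $\varepsilon$(ii). By the chain rule, the remainder of the second-order Taylor expansion of $F$ has expectation at most $n^{O(\epsilon)}p^2n^{-3/2}$.

The event $\|\xi\|>n^\epsilon\sqrt p$ has probability smaller than any power of $n$, and the Taylor coefficients are polynomially bounded, so this event is negligible. The Taylor polynomials have equal conditional expectations under the two rows. Summing over $t$, the total change in $EF$ is at most $n^{O(\epsilon)}p^2/\sqrt n+o(1)$. This tends to zero for small $\epsilon$.

In the Gaussian model, $T_4\le2n^{-1}\|\mathcal G\|^{2m}\to_p0$ by Lemma A.1. Taking $\varphi=1$ shows that $E\prod\chi(T_4)\to1$ in the original model as well. Hence $\|\mathcal G\|\le2n^\epsilon$ with probability approaching one, which gives $\|G\|\prec p/n^2$. General $\varphi$ then gives the limit laws. ∎

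**Lemma B.2.** *The conclusions of Lemma B.1 hold for the predictors in (2.1).*

*Proof.* Write $v_t=\Theta\varepsilon_t+\tilde v_{t-1}-\tilde v_t$, where $\tilde v_t=\sum_j(\sum_{i>j}\Theta_i)\varepsilon_{t-j}$. Let $x_t^0$ follow the basic model driven by $\Theta\varepsilon_t$, and let $X_0$ and $G_0$ be built from it. Summation by parts shows that $x_t-x_t^0$ is $\mathcal F_t$-measurable, and that its norm is $O(\sqrt p)$ in every $L^r$.

Hence $\|X-X_0\|_F\prec\sqrt{np}$, and a martingale bound gives $\|(X-X_0)'e\|\prec\sqrt{np}$. By Lemma B.1,

$$
\|G_0^{1/2}X'XG_0^{1/2}-I\|\prec p/\sqrt n,\qquad\|G_0^{1/2}(X-X_0)'e\|\prec p/\sqrt n .
$$

Since $\|G_0^{1/2}X_0'e\|=O_p(\sqrt p)$, each $T_i$ changes by an amount $\prec p^{3/2}/\sqrt n$, which is negligible. ∎

Let $\Xi_x=XG^{1/2}$, which has orthonormal columns. Let $\Xi_0$ be the orthonormal basis formed from $\mathbf 1/\sqrt n$ and the symmetrically whitened, demeaned $z_{t-1}$. Let $\mathcal S$ be the span of all regressors, and put $D_f=\operatorname{diag}(f_t)$.

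**Lemma B.3.** *Under Assumptions 3.2–3.5,*

$$
\|\Xi_x'D_f\Xi_x-\bar fI\|+\|\Xi_x'D_f\Xi_0\|+\|\Xi_x'\Xi_0\|\prec\sqrt N\,n^{-1/4}. \tag{B.4}
$$

*Uniformly over unit vectors $w\in\mathcal S$, we have $\max_t|w_t|\prec\sqrt{N/n}$, and the slope coefficients of $w$ have norm $\prec n^{-1/2}$. The projection of $e$ on $\mathcal S$ has norm $\prec\sqrt N$.*

*Proof.* Let $\Pi$ average over consecutive blocks of lengths between $\sqrt n$ and $2\sqrt n$. The matrix $(I-\Pi)L$ is block diagonal with bounded entries. So $A=L'(I-\Pi)L$ satisfies

$$
\|A\|\lesssim n,\qquad\operatorname{tr}A\lesssim n^{3/2},\qquad\|A\|_F\lesssim n^{5/4}.
$$

Applying (B.1) entrywise in the model for $x_t^0$ gives $\|\mathcal E'A\mathcal E\|\prec n^{3/2}+pn^{5/4}\lesssim n^{3/2}$. Both $(I-\Pi)LU$ and $X-X_0$ have Frobenius norm $\prec\sqrt{np}$. Thus $\|(I-\Pi)X\|\prec n^{3/4}$, and

$$
\|(I-\Pi)\Xi_x\|\prec\sqrt p\,n^{-1/4}.
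$$

We may therefore replace $\Xi_x$ by $\Pi\Xi_x$ in $\Xi_x'(D_f-\bar fI)\Xi_x$ and in the other two terms of (B.4). By Assumption $z$(iii), $\|\Pi(D_f-\bar fI)\Pi\|\prec n^{-1/4}$. The columns of $\Pi\Xi_x$ are orthogonal to $\mathbf 1$, so constants may be subtracted from the columns of $D_f\Xi_0$ and $\Xi_0$. Before whitening, the resulting block averages are $\prec n^{-1/4}$ entrywise. Assumption $z$(ii) then bounds the remaining terms by $\sqrt N\,n^{-1/4}$, which proves (B.4).

For each $t$, take $\lfloor n/p\rfloor$ consecutive dates containing $t$. The average of the corresponding rows of $\Xi_x$ has norm $O(\sqrt{p/n})$, by orthonormality of the columns. Row $t$ differs from this average by an amount $\prec\|G\|^{1/2}\sqrt n\prec\sqrt{p/n}$, uniformly in $t$. The rows of $\Xi_0$ have norm $\prec\sqrt{N/n}$.

By (B.4), the columns of $(\Xi_x,\Xi_0)$ are asymptotically orthonormal, so the two claims about $w$ follow. Finally, $\|\Xi_x'e\|=O_p(\sqrt p)$ by Lemma B.2. A martingale second-moment bound, after truncating $z_{t-1}$ at $n^\epsilon$, gives $\|\Xi_0'e\|\prec\sqrt N$. ∎

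**Proof of Lemma 3.1.** By rescaling $y_t$ in the LS case, we may assume $\sigma_\psi\asymp1$. Put $\varrho_n=Nn^{-1/4}$. Let $\Delta^*\in\mathcal S$ solve $w'(\psi-D_f\Delta^*)=0$ for all $w\in\mathcal S$. By Lemma B.3, $\|\Delta^*\|\prec\sqrt N$. Write $\Delta^*=\Xi_x\theta_x+\Xi_0\theta_0$. Then (B.4) gives

$$
\|\theta_x-\sigma\Xi_x'e\|\prec\varrho_n .
$$

Let $\hat\Delta\in\mathcal S$ be the vector of fitted values minus the true regression function. Its $\Xi_x$-coefficient is $G^{-1/2}(\hat\beta-\beta)$, so it suffices to show that $\|\hat\Delta-\Delta^*\|\prec\varrho_n$. For LS the two vectors are equal.

For QR, let $\psi(\Delta)$ have entries $\tau-\mathbf 1(u_t<\Delta_t)$. We claim that, with probability approaching one,

$$
|w'\{\psi(\Delta)-\psi+D_f\Delta\}|\le n^{O(\epsilon)}\varrho_n \tag{B.5}
$$

for all $w,\Delta\in\mathcal S$ with $\|w\|\le1$ and $\|\Delta\|\le n^\epsilon\sqrt N$.

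By Lemma B.3, we may work on an event where such vectors satisfy $|w_t|\le n^\epsilon\sqrt{N/n}$ and $|\Delta_t|\le n^{2\epsilon}N/\sqrt n$. On this event we may also require that their coefficient vectors have norm at most $n^2$ and that the regressors have norm at most $n$. Take a nonrandom net of mesh $n^{-5}$ for the two coefficient vectors. Its log-cardinality is $O(N\log n)$.

At a net point, $w_t$ and $\Delta_t$ are predictable. The sum of conditional means of the terms in (B.5) is $O(\sum_t|w_t|\Delta_t^2)\le n^{O(\epsilon)}N^{3/2}/\sqrt n$. The centered sum is a martingale with predictable variation $O(\sum_tw_t^2|\Delta_t|)\le n^{O(\epsilon)}N/\sqrt n$.

We use the inequality of Freedman (1975). A martingale with increments bounded by $\bar b$ exceeds $x$ in absolute value, while its predictable variation is at most $\bar v$, with probability at most $2\exp\{-x^2/(2\bar v+2\bar bx)\}$. Apply it after deleting the terms with $|w_t|>2n^\epsilon\sqrt{N/n}$, and take a union bound. This bounds the martingale at all relevant net points by

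$$
n^{O(\epsilon)}(Nn^{-1/4}+N^{3/2}n^{-1/2})\le n^{O(\epsilon)}\varrho_n .
$$

Moving off the net changes an indicator only if $|u_t-\Delta_t|\le n^{-4}$. By the same inequality, there are $O(N\log n)$ such dates, uniformly over the net. They contribute at most $n^{O(\epsilon)}N^{3/2}/\sqrt n$. This proves (B.5).

The vector $-\psi(\Delta)$ is a subgradient of the QR objective. For a unit vector $w\in\mathcal S$ and $0<x\le1$, (B.5) gives

$$
-w'\psi(\Delta^*+xw)\ge x/K-n^{O(\epsilon)}\varrho_n .
$$

By Lemma B.3, a penalty with weights in $[0,1]$ changes this slope by an amount $\prec\sqrt{N/n}\le\varrho_n$. The slope is thus positive in every direction at a distance $x=n^{O(\epsilon)}\varrho_n$ from $\Delta^*$. By convexity, all minimizers lie within that distance. Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 3.2.** We have $\hat G^{-1}=G^{-1/2}(I-\Xi_x'\Xi_0\Xi_0'\Xi_x)G^{-1/2}$. By (B.4), $\hat G$ and $G$ agree up to a relative error $\prec N/\sqrt n$, which is $o_p(p^{-1/2})$.

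By Lemma 3.1, replacing $\hat\beta-\beta$ by $\sigma GX'e$ changes each standardized statistic by $o_p(1)$. Assumption $p$ also gives $\sqrt{\tilde p}-\sqrt p\to0$ and $\sqrt{p/\eta}=n(2\sqrt p)^{-1}\{1+o(p^{-1/2})\}$. The result now follows from Lemma B.2, exactly as in the proof of Theorem 3.1. ∎

## C Proofs for Section 4

**Proof of Theorem 4.1.** Put $m_n=-2p\sigma\delta/n$ and $\varsigma=2\sigma\{p(1+R^2+\delta^2/2)\}^{1/2}/n$. By Theorem 3.2, $a'(\hat\beta-\beta)=m_n+\varsigma\xi_0$, and the error on window $j$ is $J(m_n+\varsigma\xi_j)$. Here $\xi_0\Rightarrow\mathcal Z$ and $(\xi_1,\dots,\xi_J)\Rightarrow N(0,I_J)$.

Let $\bar\xi$ and $s_\xi$ be the sample mean and standard deviation of $\xi_1,\dots,\xi_J$. The bias cancels, and

$$
a'(\hat\beta^J-\beta)=\frac{J\varsigma(\xi_0-\bar\xi)}{J-1},\qquad t_a^J=\frac{\xi_0-\bar\xi}{s_\xi}.
$$

In the limit, normal and chi-square tail bounds give $|\bar\xi|+|s_\xi-1|\lesssim\sqrt{\log J/J}$ with probability at least $1-1/J$. This proves the bound. A diagonal argument gives the statement for $J\to\infty$. ∎

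**Proof of Theorem 4.2.** Write $u_t=\sigma c'v_t+u_t^\perp$, where $u_t^\perp$ is i.i.d. $N(0,\sigma^2(1-R^2))$ and independent of the path of $x$. The law of that path does not involve $\beta$. If $(C,\Omega,c,\sigma)$ is known, then $y_t-\sigma c'v_t$ follows a Gaussian linear model given the path.

The likelihood ratio of the maximal invariant is that of a normal estimate of $a'\beta$ with conditional variance $\sigma^2(1-R^2)a'Ga$. By Theorem 3.1(iv), this variance is $\varsigma_n^2\{1+o_p(1)\}$. The log likelihood ratio therefore converges to $N(-\theta^2/2,\theta^2)$ under the null and to $N(\theta^2/2,\theta^2)$ under the alternative. The Neyman–Pearson lemma gives the bound.

For the second claim, write

$$
y_t=\mu+x_{t-1}'(\beta-\sigma C'c/n)+\sigma c'(x_t-x_{t-1})+u_t^\perp .
$$

The $t$-ratio centered at $a'(\beta-\sigma C'c/n)$ has an exact Student distribution, and the shift $\sigma a'C'c/n$ is $o(\varsigma_n)$. The bound on $\Xi_x'\Xi_0$ in (B.4) does not use predictability of $z_{t-1}$. It applies with the Gaussian vectors $x_t-x_{t-1}$ in that role, since they satisfy Assumption $z$. The standard error is therefore $\varsigma_n\{1+o_p(1)\}$, and the test attains the bound. ∎

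**Proof of Corollary 4.3.** The proof of Lemma 3.1 gives $\|\hat\Delta\|\prec\sqrt N$, so $\|\tilde b-b\|\prec\sqrt{N/n}$ by Lemma B.3. With probability approaching one, the weights $(r_n/|\tilde b_j|)^\gamma$ are therefore at most one on the active set and exceed $n^2$ off it.

The QR objective is Lipschitz in $b_j$ with constant $\sum_t|x^o_{t-1,j}|$. Uniformly in $j$, this constant is $\prec n^{3/2}\sqrt N$ and hence $o_p(n^2)$. So every inactive coefficient is estimated as exactly zero.

ALQR then solves a QR problem in the active model with penalty weights in $[0,1]$, and Lemma 3.1 applies to it. Its error is $\prec\sqrt{N/n}$, so no active coefficient is estimated as zero. The proof of Theorem 3.2 uses the estimator only through Lemma 3.1, which completes the proof. ∎
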